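\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\snr}{{\sf snr}}

\begin{document}

\title{An elementary proof of the large-doubling inequality\\
and of the robustness of Gaussian codebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gavalakis, Kontoyiannis and Madiman used the doubling constant of a random
vector to bound from below the entropy it gains when an independent Gaussian
is added. Their proof relies on the fractional superadditivity of entropy
power, the central limit theorem, and the semicontinuity of entropy.
A short proof is given here which needs only the chain rule, the fact that
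conditioning reduces entropy, and basic properties of Gaussian vectors.
Not even the classical entropy power inequality is assumed. The argument
improves the golden ratio in their bound to $\sqrt{3}$ and determines the
case of equality. It also gives their theorem on Gaussian codebooks for
additive-noise channels, with the guaranteed fraction of capacity raised from
$\frac{\snr}{3\snr+2}$ to $\frac{\snr}{\snr+1}$.
\end{abstract}

\section{Introduction}

For a random vector $X$ in $\R^d$ with density $f$, we write
$$
h(X)=-\int_{\R^d}f\log f
\qquad\text{and}\qquad
N(X)=e^{\frac{2}{d}h(X)}
$$
for its {\it entropy} and {\it entropy power}. If $X$ has no density, then
$h(X)=-\infty$ and $N(X)=0$. Logarithms are natural.

\subsection{Large entropic doubling}

Let $X'$ be an independent copy of $X$. The {\it doubling constant} of $X$ is
the ratio
$$
\sigma[X]=\frac{N(X+X')}{2N(X)}.
$$
Gavalakis, Kontoyiannis and Madiman~\cite[Theorem~1]{GKM} showed that, if $Z$
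is an independent Gaussian whose covariance matrix equals that of $X$, then
\begin{equation}\label{eq:GKM}
h(X+Z)-h(X)\geq\frac{d}{2}
\log\max\big\{\varphi\,\sigma[X],\,1+\sigma[X]\big\},
\qquad \varphi=\frac{1+\sqrt5}{2}.
\end{equation}
Our main purpose is to give a simple, self-contained proof of this theorem.
We obtain it in the following stronger form.

\begin{theorem}[Large doubling]\label{thm:main}
Let $X,X',Z$ be independent random vectors in $\R^d$ with a common covariance
matrix, where $X'$ is a copy of $X$ and $Z$ is Gaussian. Then
$$
N(X+Z)\geq\max\Big\{\frac{\sqrt3}{2}N(X+X'),\;N(X)+\frac12N(X+X')\Big\}.
$$
\end{theorem}

Dividing by $N(X)$ and taking logarithms gives~\eqref{eq:GKM}, with
$\sqrt3\approx1.732$ in place of $\varphi\approx1.618$. (When $N(X)=0$, the
left side of~\eqref{eq:GKM} is $+\infty$ or undefined, so there is nothing to
deduce.) Theorem~\ref{thm:main} is proved in Section~\ref{s:comparison}, where
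$Z$ is also allowed a different covariance matrix.

The companion result of~\cite{GKM} on {\it small} doubling is logically
separate and is not treated here. For later work on that problem
see~\cite{GK,EGK}.

\subsection{Replacing a summand by a Gaussian}

Eskenazis, Nayar and Tkocz~\cite{ENT} asked whether, for $d=1$, we always have
$h(X+Z)\geq h(X+X')$. By a result of Zamir and Erez~\cite{ZE}, this holds up to
an additive error of $\frac12\log2\approx0.347$. In~\cite[Theorem~4]{GKM} the
error was reduced to $\frac12\log(2/\varphi)\approx0.106$ per dimension.
We do not settle the question, but the first bound in Theorem~\ref{thm:main}
reads
$$
h(X+Z)\geq h(X+X')-\frac{d}{4}\log\frac43,
$$
an error of about $0.072$ per dimension.

\subsection{Robustness of Gaussian codebooks}

Consider the real channel with output $X+W$, where the noise $W$ is
independent of the input $X$ and $0<\Var(W)<\infty$. Under a power constraint
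$P>0$, its capacity is
$$
C(W;P)=\sup_{X:\,\E(X^2)\leq P}I(X;X+W).
$$
A Gaussian input loses at most half a bit~\cite{ZE}. The main coding result
of~\cite[Theorem~8]{GKM} is that it also achieves at least a fraction
$\frac{\snr}{3\snr+2}$ of capacity, where $\snr=P/\Var(W)$.
In Section~\ref{s:channel} we more than double this fraction.

\begin{theorem}[Robustness of Gaussian inputs]\label{thm:channel}
If $X^*$ is a centred Gaussian of variance $P$, independent of $W$, then
$$
I(X^*;X^*+W)\geq\frac{\snr}{\snr+1}\,C(W;P).
$$
\end{theorem}

\subsection{Ideas and techniques}

The two bounds in~\eqref{eq:GKM} have separate proofs in~\cite{GKM}, and both
use the generalized entropy power inequalities of~\cite{ABBN,MB,MG}. For the
bound $1+\sigma[X]$, the Gaussian is approximated by a normalized sum of $n$
copies of $X$, such an inequality is applied to the pairs among $n+1$
summands, and the limit is taken using the semicontinuity of entropy.
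The coding theorem is proved by a similar approximation.

Our first observation is that the Gaussian need not be approximated. By the
maximum entropy property, $N(Z)\geq\frac12N(X+X')$, and after this only
Shannon's entropy power inequality (EPI) with {\it one Gaussian summand} is
needed. Our second observation is that this case of the EPI has a short proof
which uses no Fisher information, heat flow or transport map. We give it in
full in Section~\ref{s:prelim}.

The idea of estimating $h(X+X'+Z)$ from both sides is taken from~\cite{GKM}.
The upper estimate is the submodularity of the entropy of
sums~\cite{KV,KM}, whose one-line proof we repeat. In the lower estimate we
keep $X+X'$ together as a single summand, and this is what produces~$\sqrt3$.

\section{Preliminaries}\label{s:prelim}

All random vectors have finite second moments, as they do in the results
quoted above, so their entropies lie in $[-\infty,\infty)$. The covariance
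matrix of $U$ is denoted by $K_U$. We use only the following textbook
facts~\cite{CT}.

\begin{enumerate}
\item[(a)]
Entropy obeys the chain rule, conditioning does not increase it, and mutual
information obeys the data processing inequality. For independent $U,V$ we
have $h(U+V)\geq h(V)$, and $I(U;U+V)=h(U+V)-h(V)$ if $h(U+V)$ is finite.
\item[(b)]
Entropy is unchanged by translations and orthogonal maps, and
$N(cU)=c^2N(U)$.
\item[(c)]
$N(U)\leq2\pi e\det(K_U)^{1/d}$. If $K_U$ is invertible, equality holds
exactly when $U$ is Gaussian.
\end{enumerate}

\begin{lemma}[EPI with one Gaussian summand]\label{lem:epi}
If $U$ and $G$ are independent random vectors in $\R^d$ and $G$ is Gaussian,
then $N(U+G)\geq N(U)+N(G)$.
\end{lemma}

\begin{proof}
By~(a) and~(b) we may assume that $h(U)$ and $h(G)$ are finite and that $G$ is
centred. Fix integers $1\leq k<n$ and put $\lambda=k/n$. Take independent
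copies $G_1,\ldots,G_n$ of $G$, independent of $U$, and define
$$
Y_i=\frac{U}{\sqrt n}+G_i-\frac{G_1+\cdots+G_n}{n},\qquad 1\leq i\leq n.
$$
The $Y_i$ are exchangeable, so
$h(Y_{j+1}|Y_1,\ldots,Y_j)\leq h(Y_{j+1}|Y_2,\ldots,Y_j)
=h(Y_j|Y_1,\ldots,Y_{j-1})$.
Thus the terms in the chain rule are nonincreasing, and
\begin{equation}\label{eq:han}
h(Y_1,\ldots,Y_k)\geq\lambda\,h(Y_1,\ldots,Y_n).
\end{equation}

To evaluate both sides, let $1\leq j\leq n$ and take a $j\times j$ orthogonal
matrix with first row $(1,\ldots,1)/\sqrt j$. It maps $(G_1,\ldots,G_j)$ to a
tuple $(G_1',\ldots,G_j')$ which again consists of independent copies of $G$.
Its other rows sum to zero, so it maps $(Y_1,\ldots,Y_j)$ to
$(V,G_2',\ldots,G_j')$, where
$$
V=\sqrt{\frac jn}\,U+\Big(1-\frac jn\Big)G_1'-\frac{\sqrt j}{n}\sum_{i>j}G_i.
$$
Here $V$ is independent of $(G_2',\ldots,G_j')$, and
$(1-\frac jn)^2+\frac{j(n-j)}{n^2}=1-\frac jn$. Therefore
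$$
h(Y_1,\ldots,Y_j)=h\big(\sqrt{j/n}\,U+\sqrt{1-j/n}\,G\big)+(j-1)h(G).
$$
In particular, all the entropies above are finite. Substituting the cases
$j=k$ and $j=n$ into~\eqref{eq:han} gives
\begin{equation}\label{eq:linear}
h\big(\sqrt\lambda\,U+\sqrt{1-\lambda}\,G\big)
\geq\lambda h(U)+(1-\lambda)h(G).
\end{equation}

Applied to $U/\sqrt\lambda$ and $G/\sqrt{1-\lambda}$, this says that, for every
rational $\lambda\in(0,1)$,
$$
N(U+G)\geq\Big(\frac{N(U)}{\lambda}\Big)^{\lambda}
\Big(\frac{N(G)}{1-\lambda}\Big)^{1-\lambda}.
$$
Now let $\lambda$ tend to $N(U)/(N(U)+N(G))$.
\end{proof}

The statement of Lemma~\ref{lem:epi} is classical~\cite{Shannon,Stam}.
Inequality~\eqref{eq:han} is the exchangeable case of Han's
inequality~\cite{Han}, and the passage from~\eqref{eq:linear} to entropy
powers is the usual one~\cite{Lieb,DCT}. The $Y_i$ are the increments of a
Brownian bridge ending at $\sqrt n\,U$, so the argument is a discrete relative
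of Lehec's proof of the EPI through the F\"ollmer process~\cite{Lehec}.
Rotations of independent copies are a familiar tool in such
problems~\cite{Carlen,GN}, and related uses of data processing and
submodularity appear in~\cite{Rioul,LNN}. We have not seen this particular
proof in print.

\section{Entropy comparison inequalities}\label{s:comparison}

\subsection{Large doubling}

The next result contains both Theorem~\ref{thm:main} and the bound for unequal
covariances in~\cite[Theorem~5]{GKM}, which is~\eqref{eq:first} divided
by~$N(X)$.

\begin{theorem}[Large doubling, general covariances]\label{thm:general}
Let $X,X',Z$ be independent random vectors in $\R^d$, where $X'$ is a copy of
$X$ and $Z$ is Gaussian. Suppose that $K_X$ is invertible, and put
$a=(\det K_Z/\det K_X)^{1/d}$. Then
\begin{align}
N(X+Z)&\geq N(X)+\frac a2\,N(X+X'),\label{eq:first}\\
N(X+Z)&\geq\frac{\sqrt{a(a+2)}}{2}\,N(X+X').\label{eq:second}
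\end{align}
\end{theorem}

\begin{proof}
If $a=0$, both bounds are immediate from~(a), so assume that $h(Z)$ is finite.
Since $X+X'$ has covariance matrix $2K_X$, fact~(c) gives
\begin{equation}\label{eq:maxent}
N(Z)=2\pi e\,a\det(K_X)^{1/d}\geq\frac a2\,N(X+X').
\end{equation}
Together with Lemma~\ref{lem:epi}, this proves~\eqref{eq:first}.

For~\eqref{eq:second}, data processing gives
$$
h(X+Z)-h(Z)=I(X;X+Z)\geq I(X;X+Z+X')=h(X+X'+Z)-h(X'+Z).
$$
Since $h(X'+Z)=h(X+Z)$, this is the first inequality in
$$
N(X+Z)^2\geq N(Z)\,N(X+X'+Z)\geq N(Z)\big[N(X+X')+N(Z)\big]
\geq\frac{a(a+2)}{4}N(X+X')^2.
$$
The second is Lemma~\ref{lem:epi}, and the third is~\eqref{eq:maxent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the common covariance matrix is invertible, take $a=1$ in
Theorem~\ref{thm:general}. If it is singular, every entropy power in the
statement is zero by~(c).
\end{proof}

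\noindent
{\bf Remark.}
Courtade's strengthening of the EPI~\cite[Theorem~4]{Courtade} adds $N(X)^2$ to
the lower bound $N(Z)N(X+X'+Z)$ used above. It therefore yields the sharper
estimate $N(X+Z)^2\geq N(X)^2+\frac{a(a+2)}{4}N(X+X')^2$, at the cost of a much
deeper theorem.

\subsection{The case of equality}

It is asked in~\cite[Section~3.2]{GKM} whether Gaussians are the only vectors
of finite entropy that achieve equality in~\eqref{eq:first}. The proof above
shows that they are.

\begin{corollary}[Equality]\label{cor:equality}
In Theorem~\ref{thm:general}, suppose that $h(X)>-\infty$ and $a>0$. Then
equality holds in~\eqref{eq:first} if and only if $X$ is Gaussian and $K_X$ is
proportional to $K_Z$.
\end{corollary}

\begin{proof}
Equality in~\eqref{eq:first} forces equality in~\eqref{eq:maxent}, so $X+X'$ is
Gaussian by~(c). The characteristic function of $X$ is then the continuous
square root, equal to $1$ at the origin, of a Gaussian characteristic function.
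Hence $X$ is Gaussian. For Gaussian $X$, equality in~\eqref{eq:first} means
that
$$
\det(K_X+K_Z)^{1/d}=\det(K_X)^{1/d}+\det(K_Z)^{1/d}.
$$
This is equality in Minkowski's determinant inequality, which for positive
definite matrices holds exactly when they are proportional.
\end{proof}

\section{Channel coding bounds}\label{s:channel}

\subsection{Proof of Theorem~\ref{thm:channel}}

Write $I^*=I(X^*;X^*+W)$ and $b=\frac{P}{P+\Var(W)}=\frac{\snr}{\snr+1}$.
If $h(W)=-\infty$, then $I^*=\infty$ by~(a), so assume that $h(W)$ is finite.
Let $X$ be any input with $\E(X^2)\leq P$, and write $I=I(X;X+W)$. By~(c),
$$
N(X^*)=2\pi eP\geq b\,N(X+W),
$$
so Lemma~\ref{lem:epi} gives $N(X^*+W)\geq N(W)+b\,N(X+W)$. Dividing by $N(W)$,
we obtain
\begin{equation}\label{eq:channel}
e^{2I^*}\geq1+b\,e^{2I}\geq e^{2bI},
\end{equation}
where the last step uses $y^b\leq1-b+by$ for $y\geq0$ and $0<b\leq1$.
Thus $I^*\geq bI$, and it remains to take the supremum over $X$.
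\qed

\medskip

The first inequality in~\eqref{eq:channel} amounts to combining Shannon's upper
and lower bounds for the capacity of a channel with arbitrary
noise~\cite[Theorem~18]{Shannon}.

\subsection{Vector channels}

Let $X,X^*,W$ be independent random vectors in $\R^d$, with $X^*$ Gaussian and
with $K_{X^*}$ and $K_X+K_W$ invertible, and put
$$
\beta=\Big(\frac{\det K_{X^*}}{\det(K_X+K_W)}\Big)^{1/d}.
$$
By~(c), $N(X^*)\geq\beta\,N(X+W)$. The same proof, with $b=\min\{1,\beta\}$ and
with the exponents in~\eqref{eq:channel} divided by $d$, gives
$$
I(X^*;X^*+W)\geq\min\{1,\beta\}\,I(X;X+W).
$$
This improves the factor $\beta/(\beta+2)$ in~\cite[Corollary~2]{GKM}, the
inequality on which the multiple access and MIMO bounds of that paper rest.

\end{document}
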